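\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\def\R{\mathbb R}
\def\e{\varepsilon}

\title{Asymmetric Lorenz maps with an expanding singularity can be infinitely renormalizable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Lorenz maps whose derivative tends to infinity at the discontinuity, such as
$$f_{u,v}(x)=\begin{cases} u-|x|^\alpha &\mbox{ for } x<0,\\ x^\beta-v &\mbox{ for } x>0,\end{cases}$$
with $\alpha,\beta<1$. Martens and de Melo conjectured that a Lorenz map whose two branches have a common order $\rho<1$ admits only finitely many renormalizations. We show that this finiteness fails when the orders differ, by however little: for all $\alpha\ne\beta$ close to $1$, the above family contains an infinitely renormalizable map. In the other direction, we prove the conjecture for every $\rho<1$ when the map is odd, which is the symmetry of the Lorenz equations. Maps with equal orders which are not odd remain an open case.
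\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Infinite renormalization in dimension one is usually the work of a critical point. An interval has to return into itself after arbitrarily long times, and the expansion which it picks up on the way is cancelled when it passes the point where the derivative vanishes. For the Lorenz maps which arise from flows near a saddle,
$$f(x)-f(0^-)\sim -K_-|x|^\alpha \ \mbox{ for } x<0,\qquad f(x)-f(0^+)\sim K_+x^\beta \ \mbox{ for } x>0,$$
this mechanism is available when the orders exceed one, and infinitely renormalizable maps are then plentiful \cite{MM}.

When the orders are less than one, as in the classical Lorenz attractor, a passage near $0$ expands, and it expands more the closer it is. One would expect deep return maps to be too steep to be renormalized. Martens and de Melo made this expectation precise:

\begin{quote}
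{\bf Conjecture} (\cite[Conjecture 1.15(1)]{MM}). A $C^2$ Lorenz map with $\alpha=\beta=\rho<1$ has at most finitely many renormalizations.
\end{quote}

No expansion is assumed away from $0$, and that is where the difficulty lies. The question of this paper is whether an expanding singularity really is an obstruction to infinite renormalization. We find that by itself it is not, and that symmetry matters.

In allowing unequal orders we follow the work of Kozlovski and van Strien \cite{KvS} on unimodal maps with different orders on the two sides of the turning point. There the mismatch of orders is felt at every scale. It drives the turning point to the boundary of the renormalization interval, and in this degenerate position the return map has an explicit form. Both effects have analogues here, although none of the estimates of \cite{KvS} are needed. For Lorenz maps the mismatch acts as a steady source of convexity, and this convexity supplies the contraction which a critical point would otherwise provide.

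\subsubsection*{Informal summary of the results.}

\begin{itemize}[leftmargin=*]
\item For all distinct $\alpha,\beta\le1$ near $1$, the family $f_{u,v}$ contains an infinitely renormalizable map (Theorem~\ref{thm:main}). This yields real-analytic Lorenz maps with positive Schwarzian derivative, and with infinite derivative on both sides of $0$, which are infinitely renormalizable (Corollary~\ref{cor:analytic}).
\item The combinatorics is stationary. The period is a Fibonacci number, which tends to infinity as $\beta\to\alpha$. At every level the discontinuity lies very near an endpoint of the renormalization interval.
\item An odd Lorenz map of any order $\rho<1$ is not infinitely renormalizable (Theorem~\ref{thm:odd}).
\item We do {\bf not} decide the conjecture for maps with $\alpha=\beta$ which are not odd. What Theorem~\ref{thm:main} shows is that, for $\rho$ near $1$, a proof has to use the exact equality of the orders.
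\end{itemize}

\subsubsection*{History of the problem.}

Guckenheimer and Williams \cite{GW} worked with Lorenz maps whose derivative exceeds $\sqrt2$. For any uniformly expanding Lorenz map finiteness is immediate, because the slopes of the return maps grow while one of the two branches always has mean slope at most $2$. The combinatorics of renormalization in that setting is described in \cite{GS}. For orders greater than one see \cite{MM,MW}.

For continuous maps without critical points, Martens and Tresser \cite{MT} proved that piecewise affine maps are not infinitely renormalizable; see also \cite{JS}. Alsed\`a, Jim\'enez L\'opez and Snoha \cite{AJS} showed that a piecewise smooth map with non-vanishing Lipschitz derivative can only have solenoids of period doubling type. Both \cite{MT} and \cite{AJS} rest on an interlacing property of periodic orbits, which we borrow for Theorem~\ref{thm:odd}.

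The proof of Theorem~\ref{thm:main} draws on the theory of circle maps with a break \cite{KV,KK,GGY}, where the total nonlinearity is conserved and the renormalizations become piecewise M\"obius. In our situation the size of the break drifts with the scale. Treating an order close to one as a perturbation goes back to \cite{CEL}, and to \cite{JR} for circle maps. Unequal orders were studied for unimodal maps in \cite{KvS,OS}. We know of no earlier example of an infinitely renormalizable Lorenz map with both orders less than one.

\subsubsection*{Open questions.}

\paragraph{Equal orders.} If $\alpha=\beta$, the drift in Lemma~\ref{lem:drift} vanishes and our construction stops. We expect the conjecture to be true in this case.

\paragraph{Orders far from one.} For which $(\alpha,\beta)\in(0,1)^2$ is there an infinitely renormalizable map? We only treat a neighbourhood of $(1,1)$.

\paragraph{Universality.} Our parameter is found by a degree argument. We do not know whether it is unique, or whether the renormalizations converge.

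\section{The setting of this paper}

Fix $\alpha,\beta\in(0,1]$, and put $h(x)=-|x|^\alpha$ for $x\le0$ and $h(x)=x^\beta$ for $x\ge0$. A {\em Lorenz map of orders $(\alpha,\beta)$} is a map $f\colon[P,Q]\setminus\{0\}\to[P,Q]$, where $P<0<Q$, such that
\begin{enumerate}
\item $f(P)=P$ and $f(Q)=Q$;
\item $f=\phi\circ h$ on $[P,0)$ and $f=\psi\circ h$ on $(0,Q]$, where $\phi$ and $\psi$ are increasing $C^2$ diffeomorphisms defined on the closed intervals $h[P,0]$ and $h[0,Q]$.
\end{enumerate}
For $\alpha=\beta$ this is the definition in \cite{MM}. We say that $f$ is {\em real-analytic} if $\phi$ and $\psi$ are, and {\em odd} if $P=-Q$ and $f(-x)=-f(x)$.

\begin{definition}
An interval $(p,q)\ni0$ is a {\em renormalization interval} of $f$ with return times $(k,l)$ if the first return map to $(p,q)$ is $f^k$ on $(p,0)$ and $f^l$ on $(0,q)$, extends to a Lorenz map on $[p,q]$, and satisfies $f^l(0^+)<0<f^k(0^-)$. The map $f$ is {\em infinitely renormalizable} if it has a nested sequence of renormalization intervals with $k+l\to\infty$.
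\end{definition}

The same definition applies to the maps $f_{u,v}\colon\R\setminus\{0\}\to\R$ of the abstract.

\paragraph{Some notation.} We write $Ng=D^2g/Dg$ for the nonlinearity of $g$ and $Sg=DNg-\frac12(Ng)^2$ for its Schwarzian derivative. Thus
$$N(g_1\circ g_2)=(Ng_1\circ g_2)Dg_2+Ng_2,\qquad S(g_1\circ g_2)=(Sg_1\circ g_2)(Dg_2)^2+Sg_2 .$$
For $x>0$ we have $Nh=(\beta-1)/x$ and $Sh=(1-\beta^2)/(2x^2)\ge0$. The same formulas hold with $\alpha$ for $x<0$. The Fibonacci numbers are $F_1=F_2=1$, $F_3=2,\dots$

\section{Statement of results}

\paragraph{Unequal orders.} Conjugating by $x\mapsto-x$ exchanges $\alpha$ and $\beta$, so it is enough to consider $\alpha<\beta$.

\begin{thm}\label{thm:main}
There exists $\rho_0<1$ such that, whenever $\rho_0<\alpha<\beta\le1$, some map $f_{u,v}$ with $u,v>0$ is infinitely renormalizable.

More precisely, let $\e=1-\alpha$ and let $n$ be the least even integer with $n\ge\sqrt\e/(\beta-\alpha)$. Then this map has nested renormalization intervals $(p_k,q_k)$, $k\ge1$, with both return times equal to $(F_{n+3})^k$, and
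$$|p_k|\le \exp\Bigl(-\frac1{60\sqrt\e}\Bigr)\,q_k .$$
\end{thm}

The first return map to $(p_1,q_1)$ is a Lorenz map, and its branches are compositions of branches of $f_{u,v}$. This gives:

\begin{cor}\label{cor:analytic}
For all distinct $\alpha,\beta\in(\rho_0,1)$ there is an infinitely renormalizable real-analytic Lorenz map of orders $(\alpha,\beta)$ with positive Schwarzian derivative.
\end{cor}

\paragraph{Odd maps.} The next theorem needs no assumption on the Schwarzian derivative, and the order may be far from one.

\begin{thm}\label{thm:odd}
Let $0<\rho<1$. No odd Lorenz map of orders $(\rho,\rho)$ is infinitely renormalizable.
\end{thm}

\section{Some background material}

From here until the end of Section~\ref{sec:param} we assume $\alpha<\beta\le1$ and write
$$\e=1-\alpha,\qquad \kappa=\sqrt\e,\qquad \delta=\beta-\alpha\in(0,\e].$$
The number $\e$ is as small as needed. Constants in $O(\cdot)$ are absolute. The symbol $o(1)$ denotes a quantity which tends to $0$ with $\e$, uniformly in all other data, and in particular in $\delta$ and $n$.

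\begin{lemma}[Almost M\"obius maps]\label{lem:mob}
Let $g$ be an increasing $C^3$ diffeomorphism on an interval $I$. Suppose that $0\le|I|^2Sg\le60\e$, and that $\nu=\int_INg$ satisfies $|\nu|\le2\kappa$. If $y\in I$ has relative position $\tau\in[0,1]$ in $I$, then
$$|I|\,Ng(y)=\nu+O(\e),\qquad \log Dg(y)=\log\frac{|g(I)|}{|I|}+\nu\Bigl(\tau-\frac12\Bigr)+O(\e).$$
\end{lemma}
\begin{proof}
The function $M=|I|Ng$ equals $\nu$ at some point, and $|I|\,|DM|\le60\e+M^2/2$. On any interval around that point on which $|M|\le3\kappa$ we therefore have $|M-\nu|\le65\e<\kappa$. By continuity this holds on all of $I$. Integrating gives $\log Dg=c+\nu\tau+O(\e)$ for a constant $c$. Taking the mean of $Dg$ gives $\log(|g(I)|/|I|)=c+\nu/2+O(\e)$.
\end{proof}

To select parameters we use a standard covering argument; compare \cite{ZG}. A {\em window} over a closed rectangle $R$ consists of a compact set $D\subset\R^2$ and a continuous map $\Phi\colon D\to R$ such that $\Phi(\partial D)\subset\partial R$ and the Brouwer degree of $\Phi$ over the interior points of $R$ is non-zero. In particular $D\neq\emptyset$.

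\begin{lemma}[Covering]\label{lem:cover}
Let $(D,\Phi)$ be a window over $J_1\times J_2$, let $\Psi\colon D\to\R^2$ be continuous, and let $J_1',J_2'$ be compact intervals. Assume, for $i=1,2$, that $\Psi_i<\min J_i'$ wherever $\Phi_i$ equals one endpoint of $J_i$, and that $\Psi_i>\max J_i'$ wherever $\Phi_i$ equals the other. Let $\theta$ be a homeomorphism from a closed disc $\Delta\subset J_1'\times J_2'$ onto a rectangle $R$. Then $(\Psi^{-1}(\Delta),\theta\circ\Psi)$ is a window over $R$.
\end{lemma}
\begin{proof}
Let $c$ be the centre of $J_1\times J_2$ and let $y$ be an interior point of $\Delta$. After changing the signs of coordinates if necessary, the linear homotopy from $\Phi-c$ to $\Psi-y$ has no zero on $\partial D$. So $\Psi$ has non-zero degree over $y$. Since $\Psi^{-1}(\Delta)$ misses $\partial D$, its boundary is mapped into $\partial\Delta$. Now use excision, and the fact that $\theta$ has degree $\pm1$.
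\end{proof}

In Section~\ref{sec:odd} we also use the following theorem: {\em a $C^2$ map of a compact interval whose critical points are non-flat has no wandering intervals} \cite{MMS}, \cite[Chapter IV, Theorem A]{dMvS}. An interval is wandering if its iterates are pairwise disjoint and do not converge to a periodic orbit.

\section{The drift of the nonlinearity}\label{sec:drift}

\subsection{Sketch of the proof of Theorem~\ref{thm:main}}

We pass from one renormalization to the next as follows.

{\bf Step 1 (\S\ref{subsec:step}).} On the interval between its two singular values, the map is close to a circle rotation. We follow the Euclidean algorithm for the golden mean, keeping the overlap of the two branches small.

{\bf Step 2 (\S\ref{subsec:drift}).} Along this algorithm the total nonlinearity grows by $\delta$ per unit of logarithmic scale. The errors are summable, so after $n$ steps the total nonlinearity is of size $\kappa$, however small $\delta$ is.

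{\bf Step 3 (\S\ref{sec:double}).} We finish with a period doubling in which $0$ is very close to the left endpoint. Near $0$ the new return map consists of two pure powers. The nonlinearity has become a difference between their coefficients, and it makes the right branch contract.

{\bf Step 4 (\S\ref{sec:param}).} There is a scale at which this contraction balances the expansion of the singularity. We put the new singular values at that scale, which returns us to Step~1.

\subsection{Pairs}

A {\em pair} $\zeta=(A,B)$ consists of maps $A=\phi\circ h$ on $[-v,0]$ and $B=\psi\circ h$ on $[0,u]$, with $A(0)=u>0$ and $B(0)=-v<0$. Here $\phi$ and $\psi$ are increasing analytic diffeomorphisms with non-negative Schwarzian derivative. The {\em length} and the {\em overlap} of $\zeta$ are
$$L=u+v,\qquad \Omega=B(u)-A(-v),$$
and we put $\omega=\Omega/L$. The mean slopes $s_A=(u-A(-v))/v$ and $s_B=(B(u)+v)/u$ satisfy
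\begin{equation}\label{eq:slopes}
(s_A-1)v+(s_B-1)u=\Omega .
\end{equation}
With $I=h[-v,0]$ we set $\nu_A=\int_IN\phi$ and $\Sigma_A=|I|^2\max_IS\phi$. The numbers $\nu_B$ and $\Sigma_B$ are defined in the same way from $\psi$. The {\em total nonlinearity} is $T=\nu_A+\nu_B$. All these quantities except $L$ and $\Omega$ are unchanged by a linear rescaling, because each branch of $h$ is homogeneous.

One branch of a pair will be marked as {\em long} and the other as {\em short}. The {\em ratio} $r$ is the length of the domain of the short branch divided by that of the long one. The pair is {\em tame} if $0.45\le r\le1.1$ and
\begin{enumerate}
\item[(C1)] $|\omega|\le\e$;
\item[(C2)] $\Sigma_{\rm long}\le60\e$ and $\Sigma_{\rm short}\le20\e$;
\item[(C3)] $|\nu_A|,|\nu_B|\le2\kappa$;
\item[(C4)] $|s_A-1|,|s_B-1|\le5\kappa$.
\end{enumerate}
It is {\em controlled} if, in addition, $r\le0.7$ and $|s_{\rm long}-1|\le3\kappa$.

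\begin{lemma}\label{lem:geom}
Let $\zeta$ be tame, and rescale it so that the domain of the long branch has length $1$. At the point with relative position $\tau$ in the domain of $\phi$, respectively $\psi$,
\begin{equation}\label{eq:affine}
\begin{aligned}
\log D\phi&=\log s_A+\nu_A(\tau-\tfrac12)+O(\e),\\
\log D\psi&=\log s_B+\nu_B(\tau-\tfrac12)+O(\e).
\end{aligned}
\end{equation}
Moreover $A(x)=x+u+O(\kappa)$ and $B(x)=x-v+O(\kappa)$. Where $|x|\ge1/4$, both branches have derivative $1+O(\kappa)$, nonlinearity $O(\kappa)$ and Schwarzian derivative $O(\e)$.
\end{lemma}
\begin{proof}
The mean slope of $\phi$ is $s_Av^{1-\alpha}=s_A(1+O(\e))$, and similarly for $\psi$. So Lemma~\ref{lem:mob} applies and gives (\ref{eq:affine}). The other claims follow from the chain rules. Indeed $h(x)=x+O(\e)$ for $|x|\le2$, while for $1/4\le|x|\le2$ we have $Dh=1+O(\e)$, $Nh=O(\e)$ and $Sh\le16\e$.
\end{proof}

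\subsection{One Euclidean step}\label{subsec:step}

The {\em successor} $\zeta'$ of a controlled pair $\zeta$ is defined by
$$\begin{array}{lll}
\zeta'=(B\circ A,\ B|[0,u']), & u'=B(u),\ v'=v, & \mbox{if $B$ is long,}\\[2pt]
\zeta'=(A|[-v',0],\ A\circ B), & u'=u,\ v'=-A(-v), & \mbox{if $A$ is long.}
\end{array}$$
In both cases the composition is marked as the long branch of $\zeta'$. Primes will always refer to $\zeta'$.

\begin{lemma}\label{lem:step}
If $\zeta$ is controlled, then $\zeta'$ is a pair and the following hold.
\begin{enumerate}
\item[(a)] $r'=1/r-1+o(1)$ and $L/L'=1+r+o(1)$.
\item[(b)] $\Omega'=(1+o(1))\Omega$. Hence $\omega'$ has the sign of $\omega$, and $|\omega'|\ge1.4|\omega|$.
\item[(c)] $T'-T=(1-\alpha)\log(v/v')-(1-\beta)\log(u/u')+O(\kappa|\omega|)$.
\item[(d)] Suppose that $|T'|\le0.6\kappa$, $|\omega'|\le\e$ and $0.45\le r'\le1.1$. Then $\zeta'$ is tame, and it is controlled if $r'\le0.7$.
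\end{enumerate}
\end{lemma}
\begin{proof}
We use only that $\alpha,\beta\in[1-\e,1]$. So, after a reflection, we may assume that $B$ is long; the reflection changes the sign of $T$, and (c) is consistent with this. Normalize $u=1$, so that $v=r$, and let $w=A(-v)$. By Lemma~\ref{lem:geom} both $w$ and $u'$ equal $1-r+o(1)$, so they lie in $[1/4,1]$. Hence $B$ is an analytic diffeomorphism on $A[-v,0]=[w,1]$. This shows that $\zeta'$ is a pair and proves (a).

Next, $\Omega=u'-w$ and $\Omega'=B(u')-B(w)$. Since $DB=1+o(1)$ between $w$ and $u'$, we obtain (b).

By the chain rule, $\nu_{A'}=\nu_A+\int_w^1NB$. Also
$$\int_{u'}^1NB=\int_{h(u')}^{1}N\psi+(\beta-1)\log\frac1{u'}=\nu_B-\nu_{B'}-(1-\beta)\log\frac u{u'} .$$
Therefore $T'-T=-(1-\beta)\log(u/u')+\int_w^{u'}NB$. The last integral is $O(\kappa|\omega|)$, which proves (c).

It remains to check (C2)--(C4) in (d). The domain of $\phi$ has length $r+o(1)$, we have $D\phi=1+o(1)$, and $SB\le(1+o(1))\Sigma_B+16\e$ on $[w,1]$. Since $0.45\le r\le0.7$,
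$$\Sigma_{A'}\le\Sigma_A+(r^2+o(1))(\Sigma_B+16\e)\le58\e,\qquad
\Sigma_{B'}\le((1-r)^2+o(1))\Sigma_B\le20\e .$$
By Lemma~\ref{lem:mob}, $\nu_{B'}=(1-r+o(1))\nu_B+O(\e)$. So $|\nu_{B'}|\le1.2\kappa$, and $|\nu_{A'}|=|T'-\nu_{B'}|\le1.8\kappa$.

Finally, (\ref{eq:affine}) gives $|\log s_{B'}-\log s_B|\le\kappa+O(\e)$, so $|s_{B'}-1|\le4.1\kappa$. Applying (\ref{eq:slopes}) to $\zeta'$ gives $|s_{A'}-1|\le4.1\kappa r'+O(\e)$. This is at most $5\kappa$ if $r'\le1.1$, and at most $3\kappa$ if $r'\le0.7$.
\end{proof}

\subsection{Many Euclidean steps}\label{subsec:drift}

Let $n$ be as in Theorem~\ref{thm:main}, so that $\kappa\le\delta n\le\kappa+2\e$. Put
$$I_j=[0.57,\,0.7]\ \ (0\le j\le n-2),\qquad I_{n-1}=[0.45,\,0.55],\qquad I_n=[0.9,\,1.1].$$
Let $\zeta_0$ be a controlled pair whose right branch is long, and let $\zeta_1,\zeta_2,\dots$ be its successors. The right branch of $\zeta_j$ is long exactly when $j$ is even.

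\begin{lemma}[Drift]\label{lem:drift}
Let $j\le n$. Suppose that $|T_0|\le\e$, and that $r_i\in I_i$ and $|\omega_i|\le\e$ for all $i\le j$. Then $\zeta_j$ is controlled if $j<n$. If $j=n$, then $\zeta_n$ is tame and
\begin{equation}\label{eq:Tn}
0.3\kappa\le T_n\le0.6\kappa .
\end{equation}
\end{lemma}
\begin{proof}
We use induction on $j$, so $\zeta_i$ is controlled for $i<j$. By Lemma~\ref{lem:step}(b), $\sum_{i<j}|\omega_i|\le3|\omega_j|\le3\e$. Summing Lemma~\ref{lem:step}(c) gives
$$T_j=(1-\alpha)\log\frac{v_0}{v_j}-(1-\beta)\log\frac{u_0}{u_j}+O(\e)=\delta\log\frac{L_0}{L_j}+O(\e).$$
The second equality holds because $u_i$ and $v_i$ are comparable to $L_i$. Note that the error term does not grow with $j$.

By Lemma~\ref{lem:step}(a), each $\log(L_i/L_{i+1})$ lies in $[0.36,0.54]$. Hence $|T_j|\le0.6\kappa$, and (\ref{eq:Tn}) holds if $j=n$. Now apply Lemma~\ref{lem:step}(d).
\end{proof}

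\section{A degenerate period doubling}\label{sec:double}

In this section $\zeta_0,\dots,\zeta_n$ satisfy the hypotheses of Lemma~\ref{lem:drift} with $j=n$. We write $\zeta_n=(A,B)$ and $T=T_n$, normalize $u=u_n=1$, and put
$$U=B(1),\qquad V=-A(-v),\qquad \eta=e^{-1/(50\kappa)},\qquad \gamma=\frac{1-\beta}{\e}\in[0,1).$$
We assume that
\begin{equation}\label{eq:target}
U=e^{-t/\e},\quad V=\hat r\,U,\qquad\mbox{where } \hat r\in[0.55,\,0.72],\ \ t\in[\kappa/50,\,\kappa].
\end{equation}
So $0<V<U\le\eta$, and $\eta$ is smaller than any fixed power of $\e$. Let $\hat A=B\circ A$ and $\hat B=A\circ B$. Then $\hat A(0)=U$ and $\hat B(0)=-V$.

\begin{lemma}[Explicit form of the return map]\label{lem:explicit}
For $0<y\le U/\e$,
\begin{equation}\label{eq:explicit}
\hat A(-y)=U-e^{T/2+O(\e)}\,y^\alpha,\qquad \hat B(y)=-V+e^{-T/2+O(\e)}\,y^\beta .
\end{equation}
Moreover $\hat\zeta=(\hat A|[-V,0],\hat B|[0,U])$ is a pair, its numbers $\nu$ and $\Sigma$ are all $o(\e)$, and
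\begin{equation}\label{eq:newslopes}
\log s_{\hat A}=T/2+t+O(\e),\qquad \log s_{\hat B}=-T/2+\gamma t+O(\e).
\end{equation}
\end{lemma}
\begin{proof}
We have $\hat A=\hat\phi\circ h$ and $\hat B=\hat\psi\circ h$, where $\hat\phi=B\circ\phi$ and $\hat\psi=A\circ\psi$. By Lemmas~\ref{lem:mob} and~\ref{lem:geom}, on $[-1/4,0]$ and $[0,1/4]$ respectively these are diffeomorphisms with nonlinearity $O(\kappa)$ and Schwarzian derivative $O(\e)$.

The derivative $D\hat\phi(0)=DB(1)D\phi(0)$ involves the right endpoints of the two domains, and $D\hat\psi(0)=DA(-v)D\psi(0)$ involves the left endpoints. So (\ref{eq:affine}) gives
$$\log D\hat\phi(0)=\log(s_As_B)+T/2+O(\e),\qquad \log D\hat\psi(0)=\log(s_As_B)-T/2+O(\e).$$
Here $s_As_B=(1+V)(U+v)/v=1+O(\eta)$. Since $h[-U/\e,U/\e]$ has length $o(\e)$, we obtain (\ref{eq:explicit}) and the bounds on $\nu$ and $\Sigma$.

For (\ref{eq:newslopes}), use $(\alpha-1)\log V=t+O(\e)$ and $(\beta-1)\log U=\gamma t$.
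\end{proof}

Now suppose that the branches of $\zeta_0$ are iterates of $f=f_{u,v}$ for some parameter. Suppose also that their intermediate iterates avoid an open interval $C\supset[-v_0,u_0]$. We allow $C=\R$ when the two branches are those of $f$ itself.

\begin{lemma}\label{lem:renorm}
The map $f$ has a renormalization interval $(p,q)$ with return map $(\hat A,\hat B)$, and
$$[-V,U]\subset(p,q)\subset C,\qquad |p|\le e^{-1/(60\kappa)}q .$$
Each of $\hat A,\hat B$ is a composition of $F_{n+3}$ branches of $\zeta_0$.
\end{lemma}
\begin{proof}
{\em The endpoints.} Let $V\le y\le U/\e$. Then $0\le\e\log(1/y)\le\kappa+O(\e)$. By (\ref{eq:Tn}) and (\ref{eq:explicit}),
$$U-2\kappa y\le\hat A(-y)+y\le U-0.1\kappa y .$$
The left side is positive at $y=U/(4\kappa)$, and the right side is negative at $y=U/\e$. So $\hat A$ has a fixed point $p$ with $U/(4\kappa)\le|p|\le U/\e$.

Put $q=A(p)$. Then $B(q)=p$, $\hat B(q)=q$ and $q=1-o(1)$. This gives $[-V,U]\subset(p,q)$ and the bound on $|p|/q$. Also
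\begin{equation}\label{eq:room}
1-q=A(0)-A(p)\ge\tfrac12|p|^\alpha\ge U/(8\kappa).
\end{equation}
We have $A[p,0]=[q,1]$ and $B[0,q]=[-v,p]$, and both intervals avoid $(p,q)$. It follows that $\hat A$ maps $[p,0]$ onto $[p,U]$, that $\hat B$ maps $[0,q]$ onto $[-V,q]$, and that together they form a real-analytic Lorenz map on $[p,q]$.

{\em There are no earlier returns.} This has to be checked because the branches overlap. Let $E_j$ be the image of the short branch of $\zeta_j$. By induction, the intermediate iterates of the branches of $\zeta_n$ lie in $(\R\setminus C)\cup E_0\cup\dots\cup E_{n-1}$. Here
$$E_j=[u_{j+1}-\Omega_j,\ u_j]\ \mbox{ for $j$ even},\qquad E_j=[-v_j,\ -v_{j+1}+\Omega_j]\ \mbox{ for $j$ odd},$$
and $|\Omega_j|\le\e L_j$. There are three cases.
\begin{itemize}
\item If $j$ is odd, then $E_j$ lies to the left of $-v_n/2<p$.
\item If $j\le n-4$ is even, then $u_{j+1}\ge1.5\,u_{j+3}\ge1.5$, so $E_j$ lies to the right of $1$.
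\item If $j=n-2$, then $u_{j+1}=1$. By Lemma~\ref{lem:step}(b), $|\Omega_{n-2}|\le2\Omega_n=2(U+V)\le4U$. So $E_{n-2}$ lies to the right of $q$, by (\ref{eq:room}).
\end{itemize}
Thus $(\hat A,\hat B)$ is the first return map of $f$ to $(p,q)$.

The two branches of $\zeta_n$ are compositions of $F_{n+1}$ and $F_{n+2}$ branches of $\zeta_0$, which gives the last claim.
\end{proof}

\section{Choice of the parameters and the proof of Theorem~\ref{thm:main}}\label{sec:param}

We construct nested windows in the parameter plane of the family $f_{u,v}$.

Let $(D,(r,t))$ be a window over $[0.55,0.72]\times[t_-,\kappa]$. We call it a {\em starting window} if to each parameter in $D$ there is attached, continuously, a pair $\zeta_0=(A_0,B_0)$ as before Lemma~\ref{lem:renorm} with the following properties. The right branch is long, the ratio is $r$, the numbers $\nu$ and $\Sigma$ are $o(\e)$, and
\begin{equation}\label{eq:start}
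\log s_{A_0}=T_*/2+t+O(\e),\qquad \log s_{B_0}=-T_*/2+\gamma t+O(\e).
\end{equation}
Here one of two alternatives is required:
\begin{enumerate}
\item[(i)] $t_-=-\kappa$ and $T_*=0$;
\item[(ii)] $t_-=\kappa/50$ and $T_*\in[0.3\kappa,0.6\kappa]$, where $T_*$ may depend on the parameter.
\end{enumerate}

There is a starting window of type (i). Take $u=e^{-t/\e}$ and $v=ru$, and let $\zeta_0$ be the restriction of $f_{u,v}$ to $[-v,u]$. Then $\phi$ and $\psi$ are translations, $s_{A_0}=v^{\alpha-1}$ and $s_{B_0}=u^{\beta-1}$.

\begin{lemma}\label{lem:induct}
Every starting window contains a starting window of type (ii) on which Lemma~\ref{lem:renorm} applies to the original pair, and whose attached pair is $\hat\zeta$.
\end{lemma}
\begin{proof}
We apply Lemma~\ref{lem:cover} $n+2$ times.

{\em Making the overlap small.} By (\ref{eq:slopes}) and (\ref{eq:start}),
$$(1+r)\,\omega_0=-(1-r)\,T_*/2+(r+\gamma)\,t+O(\e).$$
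At $t=\kappa$ the right side exceeds $0.4\kappa$. At $t=t_-$ it is less than $-0.5\kappa$ in case (i). In case (ii) it is at most
$$(-0.28\cdot0.15+1.72/50)\,\kappa+O(\e)<-0.007\kappa .$$
So $\omega_0$ passes from below $-\e$ to above $\e$. Lemma~\ref{lem:cover} gives a window over $I_0\times[-\e,\e]$ with coordinates $(r_0,\omega_0)$. On this window $\zeta_0$ is controlled, by (\ref{eq:start}), and $|T_0|\le\e$.

{\em The Euclidean steps.} Let $j<n$, and suppose that we have a window over $I_j\times[-\e,\e]$ with coordinates $(r_j,\omega_j)$, contained in the previous windows. By Lemma~\ref{lem:drift}, $\zeta_j$ is controlled on it. So $(r_{j+1},\omega_{j+1})$ is defined and continuous there.

The map $r\mapsto1/r-1$ sends $[0.57,0.7]$ over $[0.43,0.75]$, and it sends $[0.45,0.55]$ over $[0.82,1.22]$. Thus the image of $I_j$ contains $I_{j+1}$ with a definite margin on both sides. By Lemma~\ref{lem:step}(a,b), the hypotheses of Lemma~\ref{lem:cover} hold. We obtain a window over $I_{j+1}\times[-\e,\e]$ with coordinates $(r_{j+1},\omega_{j+1})$.

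{\em The doubling.} On the window for $j=n$ the pair $\zeta_n$ is tame. Normalize $u_n=1$ and define $U,V$ as in Section~\ref{sec:double}; for the moment they may have any sign. Then
$$U=1-r_n+O(\kappa),\qquad U+V=(1+r_n)\,\omega_n .$$
So Lemma~\ref{lem:cover} applies to $\Psi=(U,U+V)$ with $J_1'=J_2'=[-2\eta,2\eta]$. Take for $\Delta$ the disc described by (\ref{eq:target}), and for $\theta$ its coordinates $(\hat r,t)$.

On the resulting window Lemmas~\ref{lem:explicit} and~\ref{lem:renorm} apply. By (\ref{eq:newslopes}) and (\ref{eq:Tn}), it is a starting window of type (ii) for the pair $\hat\zeta$, with $T_*=T_n$ and $C=(p,q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implied constants in (\ref{eq:newslopes}) depend only on the numerical bounds in (C1)--(C4). So they do not deteriorate when Lemma~\ref{lem:induct} is repeated, and one choice of $\rho_0$ serves for all repetitions.

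Starting from the window of type (i), we obtain a decreasing sequence of non-empty compact sets of parameters. For a parameter in their intersection, Lemma~\ref{lem:renorm} gives nested renormalization intervals $(p_k,q_k)$ with the stated return times and shape.
\end{proof}

\section{Odd maps and the proof of Theorem~\ref{thm:odd}}\label{sec:odd}

Let $f$ be an odd Lorenz map on $[-Q,Q]$, with $f(x)=\psi(x^\rho)$ for $x>0$ and $\rho<1$. Assume, for a contradiction, that $f$ is infinitely renormalizable. We set $f(0)=f(0^+)$ and consider the continuous map $g=|f|$ of $[0,Q]$. Since $f$ is odd, $g^i=|f^i|$.

\subsection{Cycles of intervals}

\begin{lemma}\label{lem:cycle}
There are integers $m_1<m_2<\cdots$ and numbers $u_k=g^{m_k}(0)>0$ with the following properties. For each $k$, write $m=m_k$ and $Z_i=g^i[0,u_k]$.
\begin{enumerate}
\item[(a)] The intervals $Z_0,\dots,Z_{m-1}$ are pairwise disjoint, and $g(Z_{m-1})\subset Z_0$.
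\item[(b)] $\prod_{i=0}^{m-1}|f(Z_i)|/|Z_i|\le2$.
\item[(c)] Each $u_j$ with $j<k$ is an endpoint of one of these intervals.
\end{enumerate}
Moreover $\inf_ku_k=0$.
\end{lemma}
\begin{proof}
Let $(p,q)$ be a renormalization interval with return times $(m,l)$. By symmetry we may assume that $q\le|p|$. Since $f$ is odd, $f^m$ is the first return map of $(0,|p|)$ to $(-q,|p|)$. Points just to the right of $0$ are in $(p,q)$ at time $m$, so $l\le m$. Points just to the left of $q$ are in $(-q,|p|)$ at time $l$, so $m\le l$. Hence $l=m$, and $(-q,q)$ is a renormalization interval too.

We thus have nested renormalization intervals $(-q_k,q_k)$, and we may assume that their return times $m_k$ strictly increase. Fix $k$ and drop it from the notation. Let $F=f^m$ and $u=-F(0^+)\in(0,q]$.

We claim that $F(x)<x$ on $(0,u]$. If not, $F$ has a least positive fixed point $y\le u$. The interval $[-q,-y]$ is $F$-invariant and contains $F(0^+)$. Since $m_{k+1}$ is a multiple of $m$, we get $q_{k+1}\ge u_{k+1}\ge y$. But then the points just to the left of $y$ return to $(-q_{k+1},q_{k+1})$ at time $m<m_{k+1}$, which is impossible.

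By the claim, $u<q$ and $F[0,u]\subset[-u,u]$. So $g^m(Z_0)\subset Z_0$, while $Z_i\subset[q,Q]$ for $0<i<m$. If $Z_i$ met $Z_j$ with $i<j<m$, then $Z_{i+m-j}$ would meet $Z_0$. This proves (a).

We have $f(Z_i)=\pm Z_{i+1}$ for $i<m-1$, and $|f(Z_{m-1})|\le2u$. This gives (b). For $i<m$ the map $g^i$ is monotone on $Z_0$, so $g^i(0)$ is an endpoint of $Z_i$. This gives (c).

Finally, suppose that $u_k\ge c>0$ for all $k$, and let $J=[0,c]$. By (a), the intervals $g^i(J)$ are pairwise disjoint. For every $k$ they accumulate on each of $m_k$ disjoint compact sets, so they do not converge to a periodic orbit.

Define an even $C^2$ map $G$ of $[-Q,Q]$ as follows. For $|x|\ge c$ put $G(x)=f(|x|)$. On $(0,c]$ let $DG>0$, and let $G$ be quadratic near $0$ with $G(0)=f(0^+)$. Then $G(J)=f(J)$, and hence $G^i(J)=\pm g^i(J)$ for all $i$. So $G(J)$ is a wandering interval of $G$, which contradicts \cite{MMS}.
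\end{proof}

\subsection{The gaps are expanded on average}

Fix $k$, and list the intervals $Z_i$ from left to right as $Y_0,\dots,Y_{m-1}$. Let $G_j$ be the gap between $Y_{j-1}$ and $Y_j$. The next lemma is a version of the interlacing property in \cite{MT,AJS}.

\begin{lemma}\label{lem:gaps}
$\prod_{j=1}^{m-1}|f(G_j)|/|G_j|\ge1$.
\end{lemma}
\begin{proof}
Let $\pi$ be the permutation with $g(Y_i)\subset Y_{\pi(i)}$. It acts invertibly on the space of vectors in $\R^m$ with zero sum. This space has the basis $b_j=e_j-e_{j-1}$, $1\le j<m$. The image of $b_j$ is $\pm\sum b_i$, where the sum runs over the gaps $G_i$ between $Y_{\pi(j-1)}$ and $Y_{\pi(j)}$. All these gaps are covered by $g(G_j)$.

The determinant is non-zero, so there is a permutation $\sigma$ with $g(G_j)\supset G_{\sigma(j)}$ for all $j$. As $|f(G_j)|\ge|g(G_j)|$, the lemma follows.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:odd}}

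For an interval $I\subset[0,Q]$ with endpoints $a<b$, put
$$\lambda(I)=\log(b/a)\in(0,\infty],\qquad \mu(I)=\frac{b^\rho-a^\rho}{b-a}.$$
Then $|f(I)|/|I|=\mu(I)\,D\psi(\xi)$ for some $\xi\in[a^\rho,b^\rho]$.

The function $\log D\psi$ has bounded variation, and the intervals $Y_{j-1}\cup G_j$ have disjoint interiors. The mean slope of $f$ on $Y_{m-1}$ is at least $\inf Df>0$. So Lemma~\ref{lem:cycle}(b) and Lemma~\ref{lem:gaps} give
\begin{equation}\label{eq:upper}
\sum_{j=1}^{m-1}\log\frac{\mu(Y_{j-1})}{\mu(G_j)}\le K,
\end{equation}
where $K$ does not depend on $k$.

On the other hand, with $\lambda=\lambda(I)$,
$$\frac{\mu(I)}{\rho b^{\rho-1}}=\frac{1-e^{-\rho\lambda}}{\rho(1-e^{-\lambda})},\qquad
\frac{\rho a^{\rho-1}}{\mu(I)}=\frac{\rho(e^\lambda-1)}{e^{\rho\lambda}-1}.$$
The logarithms of both expressions are positive, are asymptotic to $(1-\rho)\lambda/2$ as $\lambda\to0$, and stay away from $0$ as $\lambda\to\infty$. So both logarithms are at least $c_\rho\min(1,\lambda)$, for some $c_\rho>0$.

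Apply this at the common endpoint of $Y_{j-1}$ and $G_j$. Then (\ref{eq:upper}) becomes
\begin{equation}\label{eq:final}
\sum_{j=1}^{m-1}\Bigl(\min\bigl(1,\lambda(Y_{j-1})\bigr)+\min\bigl(1,\lambda(G_j)\bigr)\Bigr)\le K/c_\rho .
\end{equation}

Let $N$ be any integer. Since $\inf u_k=0$, we can choose $k_0<\dots<k_N$ with $u_{k_{i+1}}\le u_{k_i}/e$. Take $k>k_N$. By Lemma~\ref{lem:cycle}(c), each $[u_{k_{i+1}},u_{k_i}]$ with $1\le i<N$ is tiled by intervals which appear in (\ref{eq:final}). The numbers $\lambda$ of these tiles add up to at least $1$, so together they contribute at least $1$ to the sum. Hence $N-1\le K/c_\rho$ for every $N$. This contradiction proves Theorem~\ref{thm:odd}. \qed

\end{document}
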